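\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[height=9in,a4paper,hmargin={3cm,3cm}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eff}{\mathcal{E}}
\newcommand{\SO}{\mathrm{SO}}

\begin{document}

\title{Dynamic information provision in traffic routing\\ with unrestricted recommendation schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the infinite-horizon routing game of Meigs, Parise, Ozdaglar and Acemoglu, in which a planner learns the Markovian state of a risky road from the drivers who use it. Their optimality result covers discount factors $\delta\le 1/2$ and a restricted class of schemes with two periods of memory. We optimize over all recommendation schemes. We give a closed-form upper bound on the optimal efficiency, valid for every $\delta$ up to an error that vanishes as the road becomes large, and a scheme that attains it asymptotically when drivers are patient. For fixed $\delta$ and many drivers, we find the exact threshold, between $0.67$ and $0.76$, at which the bound becomes attainable. Below the threshold we give a constant-factor guarantee. The asymptotically optimal schemes rotate drivers and deliberately congest the risky road just after it turns bad. It follows that a single experimenter is not enough, and that the restricted class can lose almost all of the attainable savings.
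\end{abstract}

\section{Introduction}

A routing platform learns the condition of a road only when somebody drives on it, and it can influence drivers only by advising them. When the road is good, the platform wants to keep it lightly used, while every driver left on the alternative wants to join. \citet{MPOA}, henceforth MPOA, model this conflict as a game among $N$ forward-looking drivers and a central planner (CP). There is a safe road, and a risky road whose congestion coefficient moves between a low state $L$ and a high state $H$.

Their main infinite-horizon result concerns a class $\hat\Pi$ of schemes. In this class the flow depends on the last two states, drivers remain on the risky road while it is good, and experimenters are drawn uniformly. For $\delta\le1/2$ and $N\ge5$, their Proposition~4 names two candidates for the best scheme in $\hat\Pi$, each with a single experimenter. Their Proposition~3 shows that the social optimum is approached as $\delta\to1$. They leave open what is optimal in between, whether several experimenters can help, and whether the restriction on the CP is harmless.

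We remove the restriction. Define the efficiency of a scheme as the travel time it saves, divided by the time saved at the social optimum. Let $K$ be the flow at which the good risky road is as slow as the safe road. For large $K$, we show that the optimal efficiency of patient drivers is the solution $\eta^*$ of
\begin{equation}\label{eq:intro}
\eta=1-\frac{\delta}{1+\kappa}\Big(1-\frac{\rho\eta}{2}\Big)_+^2 .
\end{equation}
Here $\kappa$ measures the risk that a good road turns bad, and $\rho$ measures the future rewards available per driver.

More precisely, no incentive compatible scheme exceeds $\eta^*+O(K^{-1/2})$, whatever its memory or randomization and whatever $\delta$ is. For $\delta\ge4/5$ an explicit scheme approaches $\eta^*$ whenever $K\to\infty$ and either $N/K\to\infty$ or $\delta\to1$ (Theorem~\ref{thm:main}). Some patience is necessary. For fixed $\delta$ and $\kappa>0$, the value $\eta^*$ is attainable in the many-driver limit if and only if
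\begin{equation}\label{eq:threshold}
1+\delta+\delta^2-\frac1\delta\ \ge\ \frac{2}{2+\kappa}
\end{equation}
(Theorem~\ref{thm:sharp}). When \eqref{eq:threshold} fails we do not determine the optimum. We give a scheme that obtains at least $3/5$ of it in the limit, and at least $8/9$ when $\delta\le1/2$.

Two further results involve no limits. Proposition~\ref{prop:fb} determines, to within six periods, the effective horizon needed to implement the social optimum. Proposition~\ref{prop:hat} shows that two experimenters can be optimal even within $\hat\Pi$. It also shows that Proposition~4 of MPOA needs a qualification, because a scheme whose flows reveal nothing can beat both of its candidates.

\subsection{Related Literature}

The model is that of MPOA. From them we also take the rule for searching for a good road, the punishment by full information, and the observation that drivers infer the state from flows with a one-period delay. Information design for static and two-stage routing is studied by \citet{DKM} and \citet{TT}, and incentivized exploration without congestion by \citet{KMP}. The closest later work that we know of is \citet{LD}. They consider non-atomic forward-looking drivers and additive Markovian costs, and bound the worst-case price of anarchy. Their costs and criterion differ from ours. Our batch scheme is similar in spirit to their equilibrium under information hiding.

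Taking turns is a familiar route to efficiency in repeated congestion games; see \citet{HSSH} and \citet{GKT}, and \citet{Ber} for a folk theorem for commuting. In our setting a driver who gives up his turn holds private information, and this is the source of \eqref{eq:threshold}. \citet{SW} study the trade-off between population size and discounting under noisy monitoring, whereas deviations here are detected at once. Our upper bound combines three standard tools: the coarse obedience constraint of \citet{MV}, the bounding of incentives by the best continuation value as in \citet{Abreu}, and history-dependent Lagrange multipliers in the spirit of \citet{MM}. The new ingredient is an update rule for the multipliers which shows that hiding the state from the flows is asymptotically useless.

Section~\ref{sec:model} describes the model and Section~\ref{sec:results} states the results. The proofs are in the Appendix.

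\section{Model}\label{sec:model}

\subsubsection*{Congestion model}

In each period $t=1,2,\dots$, each of $N$ drivers chooses a road. The safe road costs $S_0$. The risky road costs $\theta_tx_t$, where $x_t$ is the number of its users, whom we call \emph{riders}. The state $\theta_t\in\{L,H\}$, with $0<L<H$, is a Markov chain that leaves $L$ with probability $\gamma_L$ and leaves $H$ with probability $\gamma_H$. It starts from $\theta_0=H$. Write $s_t=\theta_{t-1}$ and $\mu_s=\E[\theta_t\mid s_t=s]$. We choose units so that $\mu_L=1$, and put
\[
K=S_0,\qquad h=\mu_H,\qquad e=h-K,\qquad \beta=1-\gamma_L,\qquad \kappa=\gamma_Lh .
\]

\begin{assumption}\label{ass}
$0<\delta<1$, $\gamma_L\le\frac12$, $0<\gamma_H\le\frac12$, $3<K\le N$, and $0\le e\le\delta\gamma_H(K/3-1)$.
\end{assumption}

We maintain this assumption throughout. It consists of Assumptions 1 and 3 of MPOA, with trivial cases removed, and of $N\ge K$. The latter is implicit in their statement that full information costs $S_0$ per period. Since $1=\mu_L>\gamma_LH\ge\gamma_Lh$, we have $\kappa<1$ and $\gamma_L<1/K$. Also $e\le K/6$.

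\subsubsection*{Information structure}

Everyone observes past flows. Riders observe $\theta_t$, and so does the CP if $x_t\ge1$. The CP commits to a \emph{scheme}. This is an arbitrary randomized rule that maps its history to private recommendations, possibly accompanied by other messages. A scheme is \emph{incentive compatible} (IC) if obeying is a best response, when the others obey, at every history that a driver reaches with positive probability. We write $\F_t$ for the $\sigma$-field generated by $x_1,\dots,x_{t-1}$.

\subsubsection*{Cost function}

Drivers and the CP discount by $\delta$. We measure payoffs as savings relative to the safe road. Given $s_t$, the state $\theta_t$ is independent of the actions up to period $t$, so we may credit each rider with $K-\mu_{s_t}x_t$. Define
\[
W_s(x)=x(K-\mu_sx),\qquad T_s(x)=K-\mu_s(x+1).
\]
Thus $W_s(x)$ is the total saving, and $T_s(x)$ is the \emph{temptation} of a driver on the safe road to join $x$ riders. Let $U_t=\sum_{k\ge t}\delta^{k-t}W_{s_k}(x_k)$. Minimizing social cost is the same as maximizing $G=\E U_1$.

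\section{The infinite-horizon problem}\label{sec:results}

\subsection{Unconstrained social optimum}

Put
\[
\zeta=\frac{\delta\gamma_H}{1-\delta(1-\gamma_H)},\qquad \lambda=\delta(\beta+\gamma_L\zeta),\qquad B=\frac1{1-\lambda}.
\]
The \emph{effective horizon} $B$ is the expected discounted number of periods with $s_t=L$, starting from such a period. Starting from $s_1=H$, the number is $\zeta B$. We have
\begin{equation}\label{eq:B}
1-\delta\le 1/B\le1-\delta\beta\le1-\delta+1/K .
\end{equation}

Let $m$ be an integer nearest to $K/2$. By Proposition~1 of MPOA, the unconstrained optimum $\pi^{\SO}$ sends one driver when $s_t=H$ and $m$ drivers when $s_t=L$. Let $G^{\SO}$ be its saving. The \emph{efficiency} of a scheme is $G/G^{\SO}$, and $\eff^*$ is the supremum of the efficiencies of all IC schemes.

A period with $s_t=H$ is followed by one with $s_{t+1}=L$ with probability $\gamma_H$. So the discounted number of the former is at most $\zeta B/(\delta\gamma_H)$, and
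\begin{equation}\label{eq:solo}
\text{paying $e$ in every period with $s_t=H$ costs at most }\zeta B(K/3-1).
\end{equation}
Also $W_L\le K^2/4$, and $W_H\le0$ at integer flows. Hence, with $\bar G=\zeta BK^2/4$,
\begin{equation}\label{eq:norm}
\big(1-\tfrac{4}{3K}\big)\bar G\le G^{\SO}\le\bar G .
\end{equation}

\subsection{Partial information: Incentive compatibility}

Our upper bounds rest on the following necessary condition.

\begin{lemma}\label{lem:agg}
Every IC scheme satisfies $N\,\E[T_{s_t}(x_t)\mid\F_t]\le\E[U_t\mid\F_t]$ for all $t$.
\end{lemma}

Our constructions use the following version of the punishment of MPOA.

\begin{lemma}\label{lem:punish}
After any history, the CP can switch to an IC continuation in which every driver's expected saving is zero.
\end{lemma}

Call period $t$ a \emph{search period} if $\theta_{t-2}=H$, with $\theta_{-1}:=H$, and an \emph{exploitation period} otherwise. Our schemes differ mainly in the exploitation periods.

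\begin{definition}[Regular scheme]
Fix an integer $c$ with $|c-K/2|\le1$. A regular scheme announces $\theta_{t-2}$ before period $t$ and answers any deviation as in Lemma~\ref{lem:punish}. One driver rides in period $1$. In a later search period, if $s_t=H$, a uniformly chosen previous rider rides alone. If $s_t=L$, the previous riders ride again, and others join them to make the flow $c$. Exploitation periods satisfy two conditions.
\begin{enumerate}
\item[(E1)] The flow lies in $[1,K]$ if $s_t=L$, and in $[1,c]$ if $s_t=H$.
\item[(E2)] Given the past apart from $s_t$, each driver's expected saving in the period is nonnegative. A solo trip at $s_t=H$ by a previous rider may be left out of this expectation.
\end{enumerate}
\end{definition}

If the flow in exploitation periods is $d$ when $s_t=L$ and $a$ when $s_t=H$, we denote the expected saving in such a period by
\[
w_0=\beta W_L(d)+\gamma_LW_H(a).
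\]

\begin{lemma}\label{lem:regular}
The following hold under a regular scheme.
\begin{enumerate}
\item Given the CP's information in period $t$, each driver's expected saving from period $t+1$ on is nonnegative.
\item Obeying is optimal in search periods. It is also optimal for a driver who knows that $s_t=H$ and is told either to take the safe road or to ride alone.
\item If the flows $a,d$ are constant, then $G\ge\zeta B\,[(1-\delta\beta)W_L(c)+\delta w_0-K/3]$.
\end{enumerate}
\end{lemma}

A \emph{step} consists of an exploitation period and the search periods that follow it. The expected discount factor over a step is $\lambda$.

\begin{definition}[Roster scheme]
Fix integers $1\le a\le c\le d\le\min\{K,N/2\}$ and $q\in(0,1)$. At the start of step $j$ the CP draws and announces a team $D_j$ of $d$ drivers. With probability $q$ it sets $D_j=D_{j-2}$. Otherwise $D_j$ is a uniform subset of the complement of $D_{j-1}$. In the exploitation period the whole team rides if $s_t=L$, and $a$ uniformly chosen members ride if $s_t=H$. In search periods, new riders are chosen uniformly from the team. Initially $D_{-1}$ and $D_0$ are disjoint, and $D_0$ serves until the first step.
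\end{definition}

Consecutive teams are disjoint. So the $a$ drivers who are sent onto a bad road do not know that it is bad. A rider who has seen $L$ gives up his place because he will probably be recalled. Occasional redraws spread the savings over the whole population. Let $w$ be the expected discounted saving over one step.

\begin{proposition}\label{prop:roster}
The roster scheme is IC if
\begin{equation}\label{eq:R}
w_0\ge0,\qquad \frac{\delta q}{1-q\lambda^2}\,\frac{w_0}{d}\ge T_L(d),\qquad
\beta T_L(d)+\gamma_LT_H(a)\le\frac wN\Big(B-\frac{1+q}{1-q}\Big)_+ .
\end{equation}
\end{proposition}

This nearly characterizes when the social optimum can be implemented. Let $z=\beta T_L(m)+\gamma_LT_H(1)$. Let $w^{\SO}$ be the value of $w$ under $\pi^{\SO}$.

\begin{proposition}[Social optimum]\label{prop:fb}
Suppose $N\ge2m$. Some IC scheme produces the flows of $\pi^{\SO}$ if $z\le0$ or $B\ge Nz/w^{\SO}+6$, and only if $B\ge Nz/w^{\SO}$.
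\end{proposition}

Since $B\to\infty$ as $\delta\to1$, this gives a quantitative form of the limit result of MPOA for the optimal scheme. It also covers $\gamma_L=0$, which their result excludes.

\subsection{Partial information: Optimality}

Put $\rho=KB/N$, and let $F(\eta)$ be the right-hand side of \eqref{eq:intro}. The function $F$ has a unique fixed point $\eta^*$ in $[0,1]$ (Lemma~\ref{lem:fixed}). If $\rho\ge2$ then $\eta^*=1$. Otherwise
\[
\eta^*=1-\frac{\delta}{1+\kappa}\left(\frac{2-\rho}{1+\sqrt{1-\delta\rho(2-\rho)/(1+\kappa)}}\right)^{2}.
\]

\subsubsection{Large $\delta$}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold.
\begin{enumerate}
\item For every $\delta$, we have $\eff^*\le\eta^*+C/\sqrt K$. For IC schemes with $x_t\le1$ whenever $s_t=H$, the same bound holds with $\kappa$ replaced by $0$ in \eqref{eq:intro}.
\item For $\delta\ge4/5$, we have $\eff^*\ge\eta^*-C\sqrt{\varepsilon}$, where $\varepsilon=1/K+\min\{K/N,\,1-\delta\}$. Whenever this lower bound is positive, a roster scheme achieves it.
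\end{enumerate}
\end{theorem}

The formula has the following meaning. The CP can reduce temptation by adding riders after $L$. It can also do so by sending a crowd when the road has just turned to $H$. The cheapest combination is $d\approx K/2+\alpha$ and $a\approx\alpha$. This leaves a temptation of about $K/2-(1+\kappa)\alpha$ and loses about $(1+\kappa)\alpha^2$ per exploitation period. At efficiency $\eta$, each driver's stake in the future is about $K\rho\eta/4$. Equating temptation and stake gives \eqref{eq:intro}.

The crowd matters to first order. As $\rho\to0$ we have $\eta^*\to1-\delta/(1+\kappa)$, while schemes with one experimenter are limited to $1-\delta$.

\subsubsection{Small $\delta$}

Impatient riders will not give up a good road in exchange for a later turn. The next result locates the discount factor at which this starts to cost efficiency.

\begin{theorem}\label{thm:sharp}
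Fix $\delta$, $\gamma_H$ and $\kappa>0$. Consider a sequence of instances with $K\to\infty$ and $K/N\to0$, so that $\eta^*\to1-\delta/(1+\kappa)$. If \eqref{eq:threshold} holds, then $\eff^*\to1-\delta/(1+\kappa)$. If it fails, then $\limsup\eff^*<1-\delta/(1+\kappa)$.
\end{theorem}

The left side of \eqref{eq:threshold} increases with $\delta$. The critical discount factor falls from about $0.755$ to about $0.679$ as $\kappa$ goes from $0$ to $1$. At the threshold, the bound is attained by three crews, each of which rides for two steps and rests for one.

For every $\delta$ there is also a scheme without rotation. In each exploitation period, it sends a new batch of uninformed drivers onto the risky road regardless of the state.

\begin{proposition}[Batch scheme]\label{prop:batch}
With $r=\kappa/(1+\kappa)$, we have $\eff^*\ge\dfrac{1-\delta}{1-\delta r}-O(1/K)$.
\end{proposition}

The ratio of $(1-\delta)/(1-\delta r)$ to $1-\delta/(1+\kappa)$ is
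\[
\frac{1-\delta}{1-\delta+\delta^2r(1-r)}\ \ge\ \frac{4(1-\delta)}{(2-\delta)^2}.
\]
So in the limit of Theorem~\ref{thm:sharp}, the batch scheme obtains at least $3/5$ of the optimum below the threshold, and at least $8/9$ for $\delta\le1/2$. When $\kappa=0$ it is asymptotically optimal in that limit for every $\delta$.

\subsection{The restricted class}

A scheme $\pi_{a,b,c,d}\in\hat\Pi$ sends $a,b,c,d\ge1$ drivers when $(\theta_{t-2},\theta_{t-1})$ is $LH$, $HH$, $HL$, $LL$ respectively. After $L$ the previous riders remain, and any additional riders are drawn uniformly. After $H$ the riders are drawn uniformly from all drivers. A deviation leads to zero savings from then on. Both candidates in Proposition~4 of MPOA have $a=b=1<c$.

\begin{proposition}\label{prop:hat}
\begin{enumerate}
\item Let $\delta=\frac12$, $K=h=4.2$, $\gamma_L=0.02$, $\gamma_H=0.01$ and $N=100$. Then $\pi_{1,1,1,1}$ is IC and strictly beats every IC scheme $\pi_{1,1,c,d}$ with $c>1$.
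\item Let $\delta=0.99$, $K=h=10.5$, $\gamma_L=0.03$, $\gamma_H=\frac12$ and $N=20000$. Then $\pi_{2,1,5,9}$ is IC and strictly beats every IC scheme in $\hat\Pi$ with $a=b=1$.
\item Let $\gamma_L=0$. Then every IC scheme in $\hat\Pi$ has efficiency at most $1-\delta+O(1/K)$. In contrast, $\eff^*=1$ if $N\ge2m$ and $1/(1-\delta)\ge N/m+6$.
\end{enumerate}
\end{proposition}

Part 1 contradicts the second statement of Proposition~4 of MPOA as written. The proof there uses a constraint that presumes the flow reveals the state, and this fails for $\pi_{1,1,1,1}$. Part 2 answers their question about several experimenters. Part 3 shows that the restriction to $\hat\Pi$ can forfeit nearly all savings.

The restriction is costly for $\delta\le1/2$ as well. In that range, Lemma~3 of MPOA states that IC schemes in $\hat\Pi$ have $a=b=1$. By Theorem~\ref{thm:main} their efficiency is then at most $1-\delta$ in the limit of Theorem~\ref{thm:sharp}, and the batch scheme does strictly better.

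\section{Conclusion}

With a large road and many patient drivers, the cost of incentives has the closed form \eqref{eq:intro}. Two periods of memory suffice for the flows. What the CP needs beyond $\hat\Pi$ is control over who rides, and the freedom to crowd a road that it knows to be bad.

Several questions remain. We do not know the exact optimum below the threshold \eqref{eq:threshold}. Theorems~\ref{thm:main} and~\ref{thm:sharp} are asymptotic, and they leave a gap when both $N/K$ and $1/(1-\delta)$ stay bounded. Finally, as in the infinite-horizon model of MPOA, our safe road does not congest.

\appendix
\begin{center}\textbf{APPENDIX}\end{center}

Constants in $O(\cdot)$ are absolute, except in the proof of Theorem~\ref{thm:sharp}. By \eqref{eq:norm}, replacing $G^{\SO}$ with $\bar G$ changes the efficiency of an IC scheme by $O(1/K)$, so we work with $G/\bar G$.

\section{Proofs on incentive compatibility}

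\subsection{Proofs of Lemmas \ref{lem:agg}--\ref{lem:regular}}

\begin{proof}[Proof of Lemma \ref{lem:agg}]
After any history of flows, a driver can ride in period $t$ whatever he is told, and take the safe road forever after. He then shares the road with at most $x_t$ others, so he saves at least $\E[T_{s_t}(x_t)\mid\F_t]$. Obeying gives him at least as much. Sum over the drivers.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:punish}]
The CP announces the switch and publishes all its past and future observations of the state. In each period everyone then has the same expectation $\mu\in[1,h]$ of $\theta_t$. Let $k=K/\mu\le N$. If $k<1$, everyone is told to take the safe road. Otherwise the CP privately draws $x\in\{\lfloor k\rfloor,\lceil k\rceil\}$ with $\E[x(k-x)]=0$, and tells a uniform set of $x$ drivers to ride. A driver told to ride expects to save $\mu\E[x(k-x)]/\E x=0$. Any other driver would save $\mu(k-x-1)<0$ by riding. Future savings are zero whatever he does.
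\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
1. A solo trip at $s_t=H$ loses $e$. With probability $\gamma_H$ the same driver rides in the next period, which is a search period, and saves $K-c\ge K/3-1$. By Assumption~\ref{ass}, this pair of trips has nonnegative expected discounted saving. Form such a pair for each solo trip at $H$ that occurs in a search period or is left out in (E2). The pairs are disjoint. All remaining trips in search periods save $K-c>0$. The remaining trips in exploitation periods after $t$ are covered by (E2).

2. Deviating to the safe road yields zero. Deviating to the risky road yields only the current temptation. A driver told to ride in a search period either makes a solo trip at $H$ or saves $K-c$. By the proof of part 1, he obeys, and so does any other driver told to ride alone at $H$.

A driver who knows that $s_t=H$ has temptation at most $T_H(1)\le-K$, so he obeys a safe recommendation. This covers previous riders who are told to take the safe road in a search period. Any other driver in a search period is certain to be told to take the safe road if $s_t=H$. His posterior of $L$ after this recommendation is therefore at most $\gamma_H\le\frac12$. Since $T_L(c)\le K$, his expected temptation is nonpositive.

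3. The discounted number of exploitation periods is $\delta\zeta B$. The discounted number of search periods with $s_t=L$ is $(1-\delta\beta)\zeta B$. The remaining periods are covered by \eqref{eq:solo}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:roster}}

A team member's expected saving in an exploitation period is $w_0/d\ge0$. So the scheme is regular, and $w\ge w_0$ by Lemma~\ref{lem:regular}.

Consider the start of step $j$, before the draw. Let $v_1$, $v_2$ and $v_0$ be the values of a member of $D_{j-1}$, a member of $D_{j-2}$ and any other driver. Let $Y$ be the value of being drawn, and put $p=d/(N-d)$. Team members are treated symmetrically and the draws are independent of the states, so
\begin{gather*}
Y=w/d+\lambda v_1,\qquad v_1=\lambda v_2,\\
(1-\lambda)v_0=(1-q)p\,(Y-\lambda v_0),\qquad v_2-v_0=q\,(Y-\lambda v_0).
\end{gather*}
If $N=2d$, these equations serve as the definition of $v_0$. All the values are nonnegative, so the second line gives $v_2\ge v_0$. Moreover $v_2\ge qY=q(w/d+\lambda^2v_2)$ and $v_2-v_0\le q(w/d+v_2-v_0)$. Hence
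\[
v_2\ge\frac{q}{1-q\lambda^2}\,\frac wd,\qquad v_2-v_0\le\frac q{1-q}\,\frac wd .
\]
The values of all drivers add up to $Bw$, so
\[
Bw=dv_1+dv_2+(N-2d)v_0\le Nv_0+\frac{2q}{1-q}\,w .
\]
Since $\lambda B=B-1$, we obtain $\lambda v_0\ge\frac wN\big(B-\frac{1+q}{1-q}\big)_+$.

By Lemma~\ref{lem:regular}, only three kinds of driver in an exploitation period remain to be checked.
\begin{itemize}
\item \emph{Team members.} They did not ride in the previous period. A safe recommendation reveals $H$ and is obeyed. After a recommendation to ride, the expected current saving is a positive multiple of $w_0$, so it is obeyed too.
\item \emph{Previous riders who saw $L$.} Obeying yields $\delta v_2$ and deviating yields $T_L(d)$. The second condition in \eqref{eq:R} applies.
\item \emph{Drivers outside the team who did not ride in the previous period.} Their recommendation says nothing about $s_t$. Obeying yields at least $\lambda v_0$, and deviating yields $\beta T_L(d)+\gamma_LT_H(a)$. The third condition applies.\qed
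\end{itemize}

\subsection{Proof of Proposition \ref{prop:fb}}

With $a=1$ and $d=m$ we have
\[
w_0/m\ge K-m-\gamma_L(K-m+e)\ge K-m-\kappa>T_L(m)>0 .
\]
In particular $w^{\SO}\ge w_0>0$.

Under $\pi^{\SO}$, the flow $x_{t-1}=m\ge2$ reveals that $\theta_{t-2}=L$. Lemma~\ref{lem:agg} then gives $Nz\le Bw^{\SO}$, which is the necessary condition.

If $z\le0$, use the regular scheme with $c=m$ in which, in exploitation periods, the riders remain if $s_t=L$ and one of them rides alone if $s_t=H$. Non-riders have expected temptation $z\le0$, and Lemma~\ref{lem:regular} covers the rest.

If $z>0$ and $B\ge Nz/w^{\SO}+6$, use the roster with $a=1$, $c=d=m$ and $q=5/7$. Then $(1+q)/(1-q)=6$, so the third condition in \eqref{eq:R} holds. Also $\delta\ge\lambda>5/6$, so $\delta q/(1-q\lambda^2)>150/127>1$ and the second condition holds.\qed

\section{Proofs on optimality}

\subsection{Preliminary statements}

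\begin{lemma}\label{lem:fixed}
$F$ has a unique fixed point $\eta^*\in[0,1]$. For $\eta\in[0,1]$, the difference $F(\eta)-\eta$ has the sign of $\eta^*-\eta$, and $|F(\eta)-\eta|\ge\eta\,|\eta^*-\eta|/16$.
\end{lemma}

\begin{proof}
Let $\chi=\delta/(1+\kappa)$, so that $F(0)=1-\chi>0$. If $\rho\ge2$, then $F(1)=1$ and $F(\eta)-\eta\ge\eta(1-\eta)$, which suffices.

If $\rho<2$, then on $[0,1]$ the function $F(\eta)-\eta$ is a concave quadratic that is positive at $0$ and negative at $1$. Hence it equals $(\eta^*-\eta)(p+\chi\rho^2\eta/4)$ with $p>0$. Comparing derivatives at $0$ gives $p\ge1-\chi\rho$. If $\chi\rho\le\frac12$, then $p\ge\frac12$. Otherwise $\rho>\frac12$, and $\chi\rho^2/4>\frac1{16}$.
\end{proof}

The next lemma is the core of the upper bound. Fix $\tau\in[0,K/2]$ and put $\nu^*=(K-2\tau)/(1+\kappa)$. For $\nu\in[0,\nu^*]$ define
\begin{gather*}
\phi_s(x,\nu)=W_s(x)+\nu\,(\tau-T_s(x)),\\
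\Phi_L(\nu)=\tfrac14(K-\nu)^2+\nu(1+\tau),\qquad \Phi_H(\nu)=h\big(\tfrac14\nu^2+\nu\big)+\nu(\tau+e),
\end{gather*}
and let $R_s(x,\nu)=\Phi_s(\nu)-\phi_s(x,\nu)$. Put $u=x-\nu/2$. Expanding, and using $K\le h$, gives
\begin{equation}\label{eq:rem}
R_L(x,\nu)=(u-K/2)^2,\qquad R_H(x,\nu)\ge h(u^2+\nu-x)\ge hu(u-1).
\end{equation}
For integers $x\ge0$ we also have $R_H\ge0$. This is clear if $x\le\nu$. If $x>\nu$, then $x\ge1$ and $u^2+\nu-x=(x-1)(x-\nu)+\nu^2/4\ge0$.

\begin{lemma}\label{lem:dual}
Suppose that a scheme satisfies $\E[T_{s_k}(x_k)\mid\F_k]\le\tau$ for all $k$. Fix $t$, and for $k\ge t$ define
\[
\nu_t=0,\qquad \nu_{k+1}=\min\{\nu^*,\,(2x_k-\nu_k-5)_+\},\qquad R_k=R_{s_k}(x_k,\nu_k).
\]
Let $\Lambda_t=\sum_{k\ge t}\delta^{k-t}\Prob(s_k=L\mid\F_t)$. Then
\[
\E[U_t\mid\F_t]+(1-\delta)\sum_{k\ge t}\delta^{k-t}\E[R_k\mid\F_t]\le\frac{K^2}4\Big(1-\frac{\delta(1-2\tau/K)^2}{1+\kappa}+\frac{20}K\Big)\Lambda_t .
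\]
\end{lemma}

\begin{proof}
Let $\Psi_s(\nu)=\E[\Phi_{s_{k+1}}(\nu)\mid s_k=s]$. Put
\[
\Delta=\frac{(K-2\tau)^2}{4(1+\kappa)},\qquad g_H=\gamma_H\frac{K^2}4,\qquad g_L=\beta\frac{K^2}4-\Delta+5K .
\]
We claim that, for $\nu'=\min\{\nu^*,(2u-5)_+\}$ and both states $s$,
\begin{equation}\label{eq:key}
\Psi_s(\nu')\le g_s+R_s(x,\nu).
\end{equation}

\emph{State $H$.} Since $\tau\le K/2$ and $\tau+e\le h$, both $\Phi_L(\nu')-K^2/4$ and $\Phi_H(\nu')$ are at most $h(\nu'^2/4+2\nu')$. If $\nu'=0$, the claim follows from $R_H\ge0$. Otherwise $u\ge(\nu'+5)/2$, and \eqref{eq:rem} gives
\[
R_H\ge h(\nu'+5)(\nu'+3)/4\ge h(\nu'^2/4+2\nu').
\]

\emph{State $L$.} We have $\beta+\kappa+\gamma_Le\le13/6$ and $\nu'\le K$. Therefore
\[
\Psi_L(\nu')\le\frac{(K-\nu')^2+\kappa\nu'^2}4+\tau\nu'+\frac{13K}6
=\frac{K^2}4-\Delta+\frac{1+\kappa}4(\nu^*-\nu')^2+\frac{13K}6 .
\]
Suppose that $\nu'<\nu^*$. Then $0\le(1+\kappa)(\nu^*-\nu')\le K-\nu'\le K$, and $K-2u\ge K-\nu'-5$. Hence
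\[
(1+\kappa)(\nu^*-\nu')^2\le(K-\nu')^2\le(K-2u)^2+10K=4R_L+10K .
\]
The resulting bound is trivial if $\nu'=\nu^*$. Finally, $K^2/4\le\beta K^2/4+K/4$ and $\frac{13}6+\frac52+\frac14<5$. This proves \eqref{eq:key}.

Now take all expectations conditionally on $\F_t$. The multiplier $\nu_k$ is nonnegative and $\F_k$-measurable, so
\[
\E W_{s_k}(x_k)\le\E\phi_{s_k}(x_k,\nu_k)=\E\Phi_{s_k}(\nu_k)-\E R_k .
\]
Given $s_k$, the state $s_{k+1}$ is independent of $x_1,\dots,x_k$. So \eqref{eq:key} gives $\E\Phi_{s_{k+1}}(\nu_{k+1})\le\E g_{s_k}+\E R_k$. Summing with weights $\delta^{k-t}$, we find that the left side of the asserted inequality is at most
\[
\E\Phi_{s_t}(0)+\delta\sum_{k\ge t}\delta^{k-t}\E g_{s_k}=\Big(\frac{K^2}4-\delta\Delta+5\delta K\Big)\Lambda_t.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection*{Upper bound}

Take an IC scheme. Let $\eta\in[0,1]$ be the least number such that $\E[U_t\mid\F_t]\le\eta BK^2/4$ almost surely for all $t$. By Lemma~\ref{lem:agg}, every conditional temptation is at most $\tau=K\rho\eta/4$. Hence, for all $t$,
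\begin{equation}\label{eq:self}
\E[U_t\mid\F_t]\le\tfrac14K^2\big(F(\eta)+20/K\big)\Lambda_t .
\end{equation}
This is Lemma~\ref{lem:dual} if $\rho\eta\le2$. Otherwise $F(\eta)=1$ and it is trivial.

Since $\Lambda_t\le B$, the minimality of $\eta$ gives $\eta\le F(\eta)+20/K$. If $\eta>\eta^*$, then Lemma~\ref{lem:fixed} yields $(\eta-\eta^*)^2\le320/K$ and $F(\eta)<\eta$. If $\eta\le\eta^*$, then $F(\eta)\le\eta^*$ because $F$ is nondecreasing. In both cases \eqref{eq:self} at $t=1$, where $\Lambda_1=\zeta B$, gives
\[
G/\bar G\le\eta^*+18/\sqrt K+20/K .
\]

Now suppose that $x_t\le1$ whenever $s_t=H$. In Lemma~\ref{lem:dual} take $\Phi_H(\nu)=\nu(h+\tau+e)$, and replace $\kappa$ by $0$ in $\nu^*$ and $\Delta$. In state $H$ we have $R_H\ge0$ and $\nu'=0$, so \eqref{eq:key} holds. In state $L$ the term $\kappa\nu'^2/4$ disappears and the proof is otherwise unchanged. The argument above then applies with $\kappa=0$ in $F$.

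\subsubsection*{Lower bound}

By Lemma~\ref{lem:punish} we have $\eff^*\ge0$. So, by enlarging $C$, we may assume that $\varepsilon$ is below a small absolute constant. In particular $K\ge200$.

\emph{Step 1: a target efficiency.} Let $\xi=200(1/B+1/K)$. We find $\bar\eta\in[0,1]$ such that
\begin{equation}\label{eq:target}
F(\bar\eta)\ge\eta^*-O(\sqrt\varepsilon),\qquad\text{and either }\bar\eta=0\text{ or }F(\bar\eta)\ge\bar\eta+\xi .
\end{equation}
Suppose that $\rho\ge\frac12$. Then $1/B\le2K/N$, so $\xi=O(\varepsilon)$ by \eqref{eq:B}. Take $\bar\eta=\eta^*-4\sqrt\xi$ if $\eta^*\ge8\sqrt\xi$, and $\bar\eta=0$ otherwise. Lemma~\ref{lem:fixed} gives \eqref{eq:target}.

Suppose that $\rho<\frac12$. Then $K/N\le1/B$, so $K/N\le\varepsilon$ by \eqref{eq:B}. Hence $\rho\xi=O(\varepsilon)$. The function $F$ is $\rho$-Lipschitz, so $\bar\eta=(\eta^*-2\xi)_+$ satisfies \eqref{eq:target}.

\emph{Step 2: the scheme.} Put $\sigma=(1-\rho\bar\eta/2)_+$, and
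\[
\alpha=\frac{K\sigma}{2(1+\kappa)},\qquad \tau=\frac{K(1-\sigma)}2=\frac K2-(1+\kappa)\alpha .
\]
Use the roster with $q=0.99$, $c=\lfloor K/2\rfloor$, $a=\max\{1,\lfloor\alpha\rfloor\}$ and
\[
d=\max\big\{c,\ \lceil K-1-\tau+\gamma_LT_H(a)\rceil\big\}.
\]
The number $-\gamma_LT_H(a)=\kappa(a+1)-\gamma_LK$ is nonnegative and lies in $[\kappa\alpha-1,\kappa\alpha+2]$. Hence $a\le c\le d\le K$ and $|d-K/2-\alpha|\le3$.

If $N\ge2K$, then $2d\le N$. If $N<2K$, then $\varepsilon=1/K+1-\delta\ge1/B$, so $\rho\ge1/(2\varepsilon)$. As $\varepsilon$ is small, we get $\eta^*=1$, $\bar\eta\ge\frac12$ and $\sigma=0$. Then $d=c$, and again $2d\le N$.

Since $w_0\ge K^2/4-(d-K/2)^2-\kappa a^2-K/4$ and $\alpha\le K/2$, we have
\begin{equation}\label{eq:w0}
\frac{4w_0}{K^2}\ge1-\frac{\sigma^2}{1+\kappa}-\frac{20}K=F(\bar\eta)-\frac{(1-\delta)\sigma^2}{1+\kappa}-\frac{20}K .
\end{equation}

\emph{Step 3: the conditions \eqref{eq:R}.} We have $\gamma_L(ha-K)\le K-d$. For $d>c$ this follows from the definition of $d$. For $d=c$ it follows from $\kappa a\le K/2$. Also $a/d\le(K/2)/(K-3)<0.508$ and $\beta\ge0.995$. Therefore
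\[
w_0/d\ge(\beta-a/d)(K-d)\ge0.487\,(K-d).
\]
Since $\lambda\ge\delta\beta\ge0.796$, we have $\delta q/(1-q\lambda^2)\ge2.1$. So the first two conditions hold.

By the choice of $d$, the left side of the third condition is at most $\tau$. If $\bar\eta=0$, then $\tau=0$ and the condition holds. Otherwise \eqref{eq:w0}, \eqref{eq:B}, \eqref{eq:target} and $w_0\le K^2/4$ give
\[
\frac{(B-199)w_0}N\ge\frac{K\rho}4\Big(F(\bar\eta)-\frac{200}B-\frac{20}K\Big)\ge\frac{K\rho\bar\eta}4\ge\tau .
\]
As $(1+q)/(1-q)=199$ and $w\ge w_0$, the third condition holds.

The scheme is therefore IC. Lemma~\ref{lem:regular}(3) and \eqref{eq:w0} give $G/\bar G\ge F(\bar\eta)-O(1/K)$, and \eqref{eq:target} completes the proof.\qed

\subsection{Proof of Proposition \ref{prop:batch}}

Let $c=\lceil K/2\rceil$. Consider an exploitation period whose previous flow is $x\in[c,K]$. Let $n\ge0$ be the largest integer with
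\begin{equation}\label{eq:batch}
\beta(K-x-n)+\gamma_L(K-hn)\ge0 .
\end{equation}
If $n\ge1$ then $K-hn\le0$. So in all cases $x+n\le K\le N$ and $n\le c$. The CP tells $n$ uniformly chosen non-riders to ride, whatever $s_t$ is. The previous riders remain if $s_t=L$ and leave if $s_t=H$. The one exception is that, when $n=0$ and $s_t=H$, one of them rides alone.

This scheme is regular. The batch obeys by \eqref{eq:batch}. The other non-riders obey because $n$ is maximal. Previous riders who saw $L$ save $K-x-n\ge0$ by obeying. Lemma~\ref{lem:regular} covers the rest, so the scheme is IC.

Let $y_k\ge0$ be $K$ minus the flow in period $k=0,1,\dots$ of the first run of periods with $s_t=L$. By \eqref{eq:batch} and $\gamma_LK\le\kappa$, we have $n\le(\beta y_k+\kappa)/(\beta+\kappa)$. Hence $y_{k+1}\ge r(y_k-1)$, which is trivial when $y_k<1$. Since $r\le\frac12$, this gives $y_k+1\ge r^k(y_0+1)\ge r^kK/2$.

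Count only the savings of the first $c$ riders during this run, and subtract the cost \eqref{eq:solo} of solo trips. All other contributions have nonnegative expectation. We obtain
\[
G\ge\zeta\,\frac K2\Big(\frac{K/2}{1-\delta\beta r}-B\Big)-\frac{\zeta BK}3 .
\]
Divide by $\bar G$ and use $1/B\ge1-\delta$ and $\beta\ge1-1/K$.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}

Along the sequence we have $\rho\to0$, $\gamma_L\to0$, $\lambda\to\delta$ and $\bar G=\Theta(K^2)$.

\subsubsection*{Sufficiency}

Assume \eqref{eq:threshold}, and fix $0<\alpha_0<1/(2(1+\kappa))$. Let $a=\lfloor\alpha_0K\rfloor$ and $c=\lfloor K/2\rfloor$. Let $d=2k$ be the least even integer that is at least $K-\kappa a$. Then
\[
a/k\to\psi:=\frac{2\alpha_0}{1-\kappa\alpha_0}<\frac2{2+\kappa}.
\]
For large $K$ we have $a\le k$, $a\le c\le d\le K$ and $3k\le N$.

Fix three disjoint crews of $k$ drivers. In successive steps each crew is \emph{entering}, \emph{staying} and \emph{resting}, in cyclic order, with one crew in each role. In an exploitation period, the entering and staying crews ride if $s_t=L$. If $s_t=H$, then $a$ uniformly chosen members of the entering crew ride. Search periods use the two crews that are not resting.

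The expected savings of an entering and a staying driver in an exploitation period are
\[
u_1=\beta(K-d)+\gamma_L\frac ak(K-ha),\qquad u_2=\beta(K-d).
\]
We have $u_1/(K-d)\to1-\psi>0$ and $u_2/(K-d)\to1$. So the scheme is regular for large $K$.

Entering drivers did not ride in the previous period, and they obey a recommendation to ride since $u_1\ge0$. Staying drivers are told to ride only when $s_t=L$, and they obey. For both crews a safe recommendation reveals $H$. Uninformed drivers outside these crews obey because $T_L(d)\le\kappa a\le-\gamma_LT_H(a)$.

A resting driver who has just seen $L$ gets less than $K-d$ by deviating. By obeying he gets at least $\delta(u_1+\lambda u_2)/(1-\lambda^3)$. The ratio of this to $K-d$ tends to
\[
\frac{\delta(1+\delta-\psi)}{1-\delta^3}>\frac{\delta\big(1+\delta-\frac2{2+\kappa}\big)}{1-\delta^3}\ge1,
\]
where the last inequality is \eqref{eq:threshold}. So the scheme is IC for large $K$.

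By Lemma~\ref{lem:regular}(3),
\[
\liminf\eff^*\ge1-\delta+4\delta\kappa\alpha_0\big(1-(1+\kappa)\alpha_0\big).
\]
Letting $\alpha_0\uparrow1/(2(1+\kappa))$ gives $1-\delta/(1+\kappa)$. Theorem~\ref{thm:main} gives the matching upper bound.

\subsubsection*{Necessity}

Suppose that, along a subsequence, there are IC schemes whose efficiency tends to $1-\delta/(1+\kappa)$. We derive \eqref{eq:threshold}. By Lemma~\ref{lem:agg}, we may apply Lemma~\ref{lem:dual} at $t=1$ with $\tau=K\rho/4=o(K)$. It yields
\begin{equation}\label{eq:small}
\E R_k=o(K^2)\qquad\text{for each fixed }k .
\end{equation}
Put $a^*=\nu^*/2$, $d^*=K/2+a^*$ and $y=K-d^*=\tau+\kappa a^*$. Note that $y=\Theta(K)$.

\emph{Step 1: the flows are pinned down.} Let $\epsilon_0=\kappa/(4(1+\kappa))$. For large $K$, the inequality $|x_k-d^*|\le\epsilon_0K$ implies $\nu_{k+1}=\nu^*$. Let $A$ be the publicly observed event $\{|x_3-d^*|\le\epsilon_0K\}$. We write $\approx$ for equality up to $o(K)$ in probability, and use \eqref{eq:rem} and \eqref{eq:small} repeatedly.

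Since $s_1=H$ and $\nu_1=0$, we have $x_1\approx0$, and so $\nu_2\approx0$. Consider the event $\{s_2=s_3=L\}$, which has probability $\gamma_H\beta$. On it $x_2\approx K/2$. Hence $\nu_3=\nu^*$ outside an event of vanishing probability, and $x_3\approx d^*$. Thus $\liminf\Prob(A)>0$. On $A\cap\{s_3=H\}$ we have $x_3-\nu_3/2\ge3K/8$, so $R_3$ is at least of order $K^3$. This event therefore has vanishing probability.

From now on we condition on $A$, which preserves \eqref{eq:small}. For each fixed $k\ge3$ we have $s_k=L$ with probability tending to one. By induction, for each fixed $k\ge4$, we have $\nu_k=\nu^*$ with probability tending to one, and $x_k\approx d^*$. Since $(x_k-2K)_+^2\le R_k$, it follows that
\begin{equation}\label{eq:L2}
\|x_k-d^*\|_{L^2}=o(K)\qquad(k\ge4).
\end{equation}

\emph{Step 2: total savings.} Fix $k\ge5$. The event $\{s_k=L\}$ contributes at most $d^*y+o(K^2)$ to $\E W_{s_k}(x_k)$.

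The event $A_k=\{s_{k-1}=L,\ \nu_k=\nu^*,\ s_k=H\}$ has probability $\gamma_L(1-o(1))$. On it write $x_k=a^*+u$. Then
\[
W_H(x_k)\le-hx_k(x_k-1)\le-h\big(a^{*2}-a^*-2a^*|u|-\tfrac14\big).
\]
By \eqref{eq:rem} we have $hu^2\le2R_k+h$ on $A_k$, so $\E[hu^2;A_k]=o(K^2)$. Since $h\Prob(A_k)\le\kappa$, the Cauchy--Schwarz inequality gives $\E[h|u|;A_k]=o(K)$. Hence $A_k$ contributes at most $-\kappa a^{*2}+o(K^2)=-a^*y+o(K^2)$. The rest of $\{s_k=H\}$ contributes at most zero.

Now $d^*-a^*=K/2$, and every period saves at most $K^2/4$. Summing over periods gives
\begin{equation}\label{eq:total}
\E U_k\le\frac{Ky}{2(1-\delta)}+o(K^2)\qquad(k\ge5).
\end{equation}

\emph{Step 3: what the drivers can secure.} Let $X_k$ be the set of riders in period $k$, and let $\ell_k=\E|X_{k-1}\setminus X_k|$. Fix $k\ge6$, and split $\E U_k$ among three groups of drivers. Each driver knows his own group.

Drivers outside $X_{k-2}\cup X_{k-1}$ can secure zero.

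A driver in $X_{k-2}\setminus X_{k-1}$ knew $s_{k-1}$ when he was told to take the safe road in period $k-1$. He could have ridden once if $s_{k-1}=L$, and taken the safe road in all other cases. By \eqref{eq:L2} and Cauchy--Schwarz, this group receives at least $y\ell_{k-1}/\delta-o(K^2)$ from period $k$ on.

A driver in $X_{k-1}$ can use the following plan. He rides in period $l\in\{k,k+1,k+2\}$ if $s_k=\dots=s_l=L$ and he was told to ride in each of the periods $k,\dots,l-1$. In all other cases he takes the safe road. Whenever he rides in period $l$, he has obeyed until then, so he saves at least $K-x_l-1$. By \eqref{eq:L2} again, this group receives at least
\[
y\,\big(d^*+\delta(d^*-\ell_k)+\delta^2\,\E|X_{k-1}\cap X_k\cap X_{k+1}|\big)-o(K^2).
\]
The last expectation is at least $(d^*-\ell_k-\ell_{k+1})_+-o(K)$.

Put $\omega=\min\{\delta^2,(1/\delta-\delta)/2\}$. Adding the three groups and comparing with \eqref{eq:total}, we get
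\[
\frac K{2(1-\delta)}\ge(1+\delta+\omega)d^*+\frac{\ell_{k-1}}\delta-(\delta+\omega)\ell_k-\omega\ell_{k+1}-o(K).
\]
Average this over $M$ consecutive values of $k$. Since $0\le\ell_k\le d^*+o(K)$ and $1/\delta-\delta-2\omega\ge0$, the terms in $\ell$ average to at least $-O(K/M)$. Divide by $d^*$ and let $K\to\infty$, so that $K/(2d^*)\to(1+\kappa)/(2+\kappa)$. Then let $M\to\infty$. The result is
\[
\frac1{2+\kappa}\le\delta^2-(1-\delta)\omega .
\]
If $\omega=(1/\delta-\delta)/2$, this is exactly \eqref{eq:threshold}. If instead $\omega=\delta^2$, it gives $\delta^3>1/3$, so $\delta>0.69$. But then $(1/\delta-\delta)/2<0.39<\delta^2$, which contradicts $\omega=\delta^2$.\qed

\section{Proof of Proposition \ref{prop:hat}}

The values of $\gamma_L,\gamma_H$ and $h$ determine $L$ and $H$, and $L>0$ exactly when $\kappa<1-\gamma_H$. So both numerical instances satisfy Assumption~\ref{ass}. In both we have $e=0$, and hence, for $b=1$,
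\begin{equation}\label{eq:exact}
G=\zeta B\,[(1-\delta\beta)W_L(c)+\delta w_0].
\end{equation}
If $a=b=1<d$, the flow $x_{t-1}=d$ reveals that $\theta_{t-2}=L$. Lemma~\ref{lem:agg} then requires
\begin{equation}\label{eq:need}
\beta T_L(d)+\gamma_LT_H(1)\le\frac{W_L(m)}{N(1-\delta)} .
\end{equation}

\emph{Part 1.} For $d\le3$ the left side of \eqref{eq:need} is at least $0.112$, while the right side is $0.088$. So an IC scheme with $a=b=1<c$ has $d\ge4$. The bracket in \eqref{eq:exact} is then at most $0.51\cdot4.4+0.49\cdot0.8<2.7$. For $\pi_{1,1,1,1}$ it equals $3.2$.

Under $\pi_{1,1,1,1}$ every trip has nonnegative expected saving, so only safe recommendations need checking. Let $p_t$ be the posterior of $s_t=L$ for a driver told to take the safe road. We show by induction that $p_t\le\frac12$. If $t=1$, or if he has just ridden, then $p_t=0$. Otherwise his prior is $0.01+0.97p_{t-1}\le0.495$. The recommendation multiplies his odds by $100/99$, which leaves them below one. His temptation is therefore $2.2p_t-4.2(1-p_t)<0$.

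\emph{Part 2.} For $2\le d\le9$ the left side of \eqref{eq:need} is at least $0.17$, while the right side is $0.1375$. So an IC scheme with $a=b=1$ has $d=1$ or $d\ge10$, and in both cases $w_0\le9.215$. The scheme $\pi_{2,1,5,9}$ has $w_0=12.465$, and $c=5$ maximizes $W_L$. By \eqref{eq:exact} it is strictly better.

It remains to check that it is IC. Divide a driver's trips into spells. A spell starts when he is drawn, and it continues for as long as he observes $L$. A spell that starts at $s_t=L$ contains only positive savings. A spell that starts at $s_t=H$ has expected saving at least
\[
-10.5+0.495\Big(5.5+1.5\cdot\frac{0.9603}{0.0397}\Big)>0 .
\]
So continuation values are nonnegative, and recommendations to ride are obeyed. Previous riders who are told to take the safe road know that $s_t=H$, and they obey. The other drivers infer $\theta_{t-2}$ from the flow. Up to a positive factor, their temptation after a safe recommendation is at most
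\[
0.97\cdot0.5-0.03(1-2/N)\cdot21<0\qquad\text{or}\qquad 0.5\cdot4.5-0.5(1-1/N)\cdot10.5<0,
\]
according to whether $\theta_{t-2}$ is $L$ or $H$.

\emph{Part 3.} We claim that an IC scheme in $\hat\Pi$ has $d\ge K-1$. This is clear if $d=N$. If $d<N$, then with positive probability $\theta_1=L$ and a given driver is never told to ride. Along the observations that he makes on this event, his posterior of $\theta_{t-2}=L$ tends to one, because $\Prob(\theta_{t-2}=H)\to0$. If $\theta_{t-2}=L$ and he is told to take the safe road in period $t$, he is never drawn again. So his value from obeying tends to zero, while his temptation tends to $T_L(d)$. This proves the claim.

Hence $W_L(d)\le K$ and $G\le\zeta(K^2/4+BK)$. Since $B=1/(1-\delta)$, we get $G/\bar G\le1-\delta+4/K$. Finally, $z=T_L(m)<w^{\SO}/m$, so the last assertion follows from Proposition~\ref{prop:fb}.\qed

\end{document}
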